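\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}

\title[Isomorphism of chordal graphs in single-exponential time]{Testing isomorphism of chordal graphs in time single exponential in the leafage or asteroidal number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isomorphism of chordal graphs is known to be fixed-parameter tractable with respect to the leafage $\ell$. The algorithm of Arvind, Nedela, Ponomarenko and Zeman is doubly exponential in $\ell$, and they asked for a better dependence. We show that a canonical form and the automorphism group of an $n$-vertex chordal graph can be found in time $2^{O(a)}n^{O(1)}$, and also in time $n^{\polylog a}$. Here $a\le\ell$ is the asteroidal number, which can be constant while $\ell$ is unbounded. Both bounds match the best known ones for hypergraphs on $\ell$ vertices, whose isomorphism problem is a special case. We also give a reduction in the opposite direction. It shows that chordal graph isomorphism can be solved in time $2^{\polylog\ell}n^{O(1)}$ if and only if hypergraph isomorphism can be solved in time quasipolynomial in the number of vertices and polynomial in the number of hyperedges.
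\end{abstract}

\maketitle

\section{Introduction}

No polynomial-time algorithm is known for the graph isomorphism problem. Babai gave quasipolynomial algorithms for isomorphism testing~\cite{B16} and for canonization~\cite{B19}, and a recent preprint~\cite{HJ} brings the bound for isomorphism testing down to $n^{O(\log n)}$.

For graphs with a small structural parameter $k$, two kinds of bounds have been pursued. Fixed-parameter tractable (FPT) algorithms run in time $f(k)n^{O(1)}$, with $f$ as small as possible; see \cite{LPPS,GNSW} for treewidth. Algorithms of the second kind run in time $n^{\polylog k}$ and so extend Babai's theorem. They are known, for example, for maximum degree~\cite{GNS}, treewidth~\cite{W} and genus~\cite{N}.

This paper gives bounds of both kinds for chordal graphs, that is, graphs with no induced cycle of length at least four. These are exactly the intersection graphs of subtrees of a tree~\cite{Gav}. The least possible number of leaves of this tree is the \emph{leafage} $\ell(X)$ of the graph $X$~\cite{LMW}. Leafage at most two gives the interval graphs, whose isomorphism can be tested in linear time, while for arbitrary chordal graphs the problem is as hard as for all graphs~\cite{LB}.

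Arvind, Nedela, Ponomarenko and Zeman~\cite{ANPZ} proved that chordal graph isomorphism is FPT in the leafage, with running time $((\ell2^\ell)!)^{O(1)}n^{O(1)}$, and asked whether the dependence on $\ell$ can be improved. Another FPT algorithm was found independently by A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y~\cite{AH}. We are not aware of a single-exponential bound, an $n^{\polylog\ell}$ bound, or an FPT canonization algorithm in the literature.

Our bounds hold for a smaller parameter. An independent set $I$ is \emph{asteroidal} if, for each $\alpha\in I$, any two other vertices of $I$ are joined by a path that contains no neighbor of $\alpha$. The \emph{asteroidal number} $a(X)$ is the largest size of such a set. Every chordal graph satisfies $a(X)\le\ell(X)$~\cite{LMW}, and the gap is unbounded. For example, take $k$ disjoint copies of the claw with each edge subdivided once, and add a universal vertex. An asteroidal set with three or more vertices lies in one copy, so $a=3$. No copy is an interval graph, so each needs its own branching node in the representing tree, and $\ell\ge k+2$.

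\smallskip\noindent\textbf{Results of this paper}\smallskip

To \emph{canonize} a graph means to find a canonical form, an isomorphism onto it, and generators of the automorphism group; see Subsection~\ref{ss:lab}. In particular, canonization solves the isomorphism problem.

\begin{theorem}\label{t:main}
An $n$-vertex chordal graph of asteroidal number $a$ can be canonized
\begin{enumerate}
\item[(1)] in time $2^{O(a)}n^{O(1)}$,
\item[(2)] in time $n^{\polylog a}$.
\end{enumerate}
In particular, both bounds hold with the leafage in place of $a$.
\end{theorem}

The algorithms are deterministic, and they need neither a tree representation nor the value of the parameter. Statement~(2) comes from the following reduction.

\begin{theorem}\label{t:red}
An $n$-vertex chordal graph of asteroidal number $a$ can be canonized in time $2^{\polylog a}n^{O(1)}$, given an oracle that canonizes hypergraphs. Each query has at most $a^2$ vertices and at most $n$ hyperedges.
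\end{theorem}

For hypergraphs with $v$ vertices and $m$ hyperedges, the best bounds known to us for isomorphism are $2^{O(v)}$~\cite{L99} and $(v+m)^{\polylog v}$~\cite{N,W}. Babai~\cite{B16} asked whether the time can be quasipolynomial in $v$ and polynomial in $m$. To our knowledge this is open. It turns out to be the only obstacle to a quasipolynomial dependence on the leafage.

\begin{theorem}\label{t:eq}
The following statements are equivalent:
\begin{enumerate}
\item[(1)] hypergraph isomorphism can be tested in time $2^{\polylog v}(v+m)^{O(1)}$,
\item[(2)] isomorphism of chordal graphs of asteroidal number at most $a$ can be tested in time $2^{\polylog a}n^{O(1)}$,
\item[(3)] isomorphism of chordal graphs of leafage at most $\ell$ can be tested in time $2^{\polylog\ell}n^{O(1)}$.
\end{enumerate}
Moreover, a $2^{o(\ell)}n^{O(1)}$-time test for chordal graphs would give a $2^{o(v)}(v+m)^{O(1)}$-time test for hypergraphs.
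\end{theorem}

The method has two further consequences. The \emph{trace} of a vertex on a clique is the set of its neighbors in the clique. Let $w(X)$ be the least positive integer such that, for every maximal clique $K$ and every $t$, the vertices outside $K$ have at most $w(X)$ distinct traces of size $t$ on $K$. We will see that $w(X)\le a(X)$. Trees have $w\le2$ and unbounded asteroidal number.

\begin{theorem}\label{t:more}
Let $X$ be an $n$-vertex chordal graph, $w=w(X)$ and $a=a(X)$.
\begin{enumerate}
\item[(1)] The graph $X$ can be canonized in time $2^{O(w)}n^{O(1)}$.
\item[(2)] If $X$ is an intersection graph of subtrees with at most $r$ leaves each, $r\ge2$, then $X$ can be canonized in time $2^{\polylog a}(r!\,n)^{O(1)}$.
\end{enumerate}
\end{theorem}

Thus the quasipolynomial dependence in Theorem~\ref{t:eq} holds unconditionally for intersection graphs of paths in a tree.

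The proofs are completed in Section~\ref{s:main}. The reduction in~\cite{ANPZ} groups the vertices of a clique into twin classes and arrives at color classes of size $\ell2^\ell$. An exponential-time subroutine for such classes therefore leaves a doubly exponential bound. We use the traces on a maximal clique as points, and the vertices of the clique as hyperedges. Coloring the points by their cardinality then gives classes of size at most $a$ (Section~\ref{s:chordal}). A component outside the clique matters only through its isomorphism type and a coset of labelings of its traces. This leads to a \emph{local object} (Section~\ref{s:local}), which we canonize in Section~\ref{s:canon}. Two further bounds allow us to split the local object into pieces with $O(a^2)$ points.

We close the introduction by crediting the ideas that we borrow. Dynamic programming over separators and their components goes back, in isomorphism testing, to Bodlaender~\cite{Bod}. Replacing substructures by labeling cosets is the method of~\cite{GNSW,SW,W}, and all of our group-theoretic subroutines come from \cite{B19,SW,W}. The fact that bounded leafage bounds the antichains of neighborhoods in a clique is central to~\cite{AH0,AH}, and a version of it is used in~\cite{ANPZ}. The encoding of hypergraphs by split graphs in Theorem~\ref{t:eq} is standard; cf.~\cite{LB}. What is new is the reduction of a chordal graph to local objects on traces, and of these to small hypergraphs.

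\section{Preliminaries}

\subsection{General notation}
We put $[k]=\{1,\dots,k\}$ and write $\polylog x$ for $O(\log^c(x+1))$, where $c$ is an absolute constant. Maps are written as exponents and composed from left to right. If $g$ acts on a set $W$, then $g^W$ is the induced permutation, and similarly for groups.

Groups are given by generators. The following can be computed in polynomial time~\cite{Ser}: orbits, pointwise stabilizers, kernels and preimages for a given action, equality of cosets, and the lexicographically least element of a coset. Generating sets are always reduced to size quadratic in the degree.

\subsection{Graphs}
Throughout, $X$ is a chordal graph on a set $\Omega$ of $n\ge1$ vertices, and $a=a(X)$. The vertices may be colored by elements of $[n]$, and isomorphisms preserve colors. The neighborhood of a vertex $\alpha$ is $\alpha X$. For $C\subseteq\Omega$, the set of vertices outside $C$ with a neighbor in $C$ is $\partial C$. Components are identified with their vertex sets. For a clique $K$ and $\alpha\notin K$, we put $\tr_K(\alpha)=\alpha X\cap K$. It is well known that $X$ has at most $n$ maximal cliques and that they can be listed in polynomial time.

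\subsection{Labelings}\label{ss:lab}
We follow~\cite{SW}. A \emph{labeling} of a set $V$ is a bijection $V\to[|V|]$. A \emph{labeling coset} of $V$ is a set $\Lambda=G\lambda$, where $\lambda$ is a labeling and $G\le\sym(V)$. We call $G$ the \emph{group} of $\Lambda$.

An \emph{object} on $V$ is built from points of $V$, labeling cosets of subsets of $V$, and constants, by forming tuples, sets and multisets. Constants are finite strings, with a fixed polynomial-time linear order. A bijection $f:V\to V'$ takes an object $Z$ to an object $Z^f$: it fixes the constants and takes a labeling coset $\Lambda$ to $f^{-1}\Lambda$. This defines isomorphisms and automorphisms of objects. The automorphism group of a labeling coset of $V$ is its group.

A \emph{canonical labeling} for a class of objects assigns to each object $Z$ a labeling coset $\CL(Z)$ of its ground set so that
\begin{enumerate}
\item[(C1)] $\CL(Z^f)=f^{-1}\CL(Z)$ for every bijection $f$,
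\item[(C2)] the group of $\CL(Z)$ is $\aut(Z)$.
\end{enumerate}
To \emph{canonize} $Z$ is to compute $\CL(Z)$. The \emph{canonical form} $Z^\circ=Z^\lambda$ does not depend on the choice of $\lambda\in\CL(Z)$, and $Z^\circ=Z'^\circ$ if and only if $Z\cong Z'$. Conversely, suppose that $Z^\circ$ is a copy of $Z$ on $[|V|]$ that depends only on the isomorphism type of $Z$. Then $\iso(Z,Z^\circ)$ satisfies (C1) and (C2). Canonical forms of colored graphs are treated as constants.

We use the following results, in which $v=|V|$.

\begin{theorem}[Schweitzer and Wiebking {\cite[Lemma 15]{SW}}]\label{t:SW}
Let $J$ be a set of labeling cosets of $V$, and let $\Lambda$ be a labeling coset of $V$ whose group has orbits of size at most $b$. Then the pair $(J,\Lambda)$ can be canonized in time $2^{O(b)}(v+|J|)^{O(1)}$.
\end{theorem}

\begin{theorem}[Wiebking \cite{W}, building on Babai \cite{B19}]\label{t:W}
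One can canonize
\begin{enumerate}
\item[(1)] an ordered pair of labeling cosets of $V$ in time $2^{\polylog v}$,
\item[(2)] a relation $R\subseteq V^k$ in time $2^{\polylog v}(k+|R|)^{O(1)}$,
\item[(3)] a hypergraph on $V$ with $m$ hyperedges in time $(v+m)^{\polylog v}$.
\end{enumerate}
\end{theorem}

\section{Chordal graphs}\label{s:chordal}

\subsection{Blocks}
The first lemma is well known.

\begin{lemma}\label{l:full}
If $C\ne\varnothing$ induces a connected subgraph of $X$ and $\partial C$ is a clique, then some vertex of $C$ is adjacent to all of $\partial C$.
\end{lemma}

\begin{proof}
Choose $\alpha_0\in C$ with the most neighbors in $\partial C$, and suppose that it is not adjacent to $\gamma\in\partial C$. Let $\alpha_0,\dots,\alpha_k$ be a shortest path in $C$ from $\alpha_0$ to a neighbor of $\gamma$. For $\delta\in\alpha_0X\cap\partial C$, let $i$ be the largest index such that $\alpha_i$ is adjacent to $\delta$. If $i<k$, then $\delta,\alpha_i,\dots,\alpha_k,\gamma$ is an induced cycle of length at least four. So $\alpha_k$ is adjacent to every such $\delta$ and also to $\gamma$. This contradicts the choice of $\alpha_0$.
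\end{proof}

A \emph{block} of $X$ is either $\Omega$ or a component of $X-K$ for some maximal clique $K$. There are at most $n^2+1$ blocks. For a block $C$, the set $\partial C$ is a clique, possibly empty. Let $Y_C$ be the subgraph induced by $C\cup\partial C$. We color each vertex of $Y_C$ by its color in $X$ together with a bit that tells whether it lies in $\partial C$.

Let $\cK(C)$ be the set of maximal cliques of $Y_C$ that contain $\partial C$. It is nonempty. For $K\in\cK(C)$, the components of $Y_C-K$ are called the \emph{children} of $(C,K)$. The set $\cK(C)$, the children $D$ and the graphs $Y_D$ are all determined by the colored graph $Y_C$.

\begin{lemma}\label{l:block}
Let $C$ be a block and $K\in\cK(C)$. Then $K$ is a maximal clique of $X$. Every child of $(C,K)$ is a component of $X-K$, hence a block, and is a proper subset of $C$.
\end{lemma}

\begin{proof}
The clique $K$ meets $C$. This is clear for $C=\Omega$, and otherwise follows from Lemma~\ref{l:full}. All neighbors of vertices of $C$ lie in $Y_C$, so $K$ is maximal in $X$. The children lie in $C\setminus K$, and for the same reason they are components of $X-K$.
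\end{proof}

\subsection{Estimates depending on the asteroidal number}
In this subsection $K$ is a maximal clique of $X$, and a \emph{trace} is a set $\tr_K(\alpha)$ with $\alpha\notin K$.

\begin{lemma}\label{l:anti}
A family of traces that are pairwise incomparable under inclusion has at most $a$ members. In particular, $w(X)\le a$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_k$ have pairwise incomparable traces. For $i\ne j$, pick $\gamma\in K$ adjacent to $\alpha_i$ but not to $\alpha_j$, and $\delta\in K$ adjacent to $\alpha_j$ but not to $\alpha_i$. If $\alpha_i$ and $\alpha_j$ were adjacent, then $\alpha_i,\gamma,\delta,\alpha_j$ would be an induced cycle. So the $\alpha_i$ form an independent set. For fixed $i$, every $\alpha_j$ with $j\ne i$ has a neighbor in the clique $K\setminus\alpha_iX$. Hence the set is asteroidal and $k\le a$. Finally, distinct sets of the same size are incomparable.
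\end{proof}

By Lemma~\ref{l:full}, each component $D$ of $X-K$ contains a vertex with trace $\partial D$. We call $D$ \emph{plain} if all its vertices have this trace. There can be many plain components, but the others are scarce.

\begin{lemma}\label{l:plain}
For every $s$, at most $a$ components $D$ of $X-K$ with $|\partial D|=s$ are not plain.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_k$ be such components. Choose $\alpha_i\in D_i$ with $|\tr_K(\alpha_i)|<s$. These vertices form an independent set. Fix $i$ and let $j\ne i$. Since $|\partial D_j|=s$, some vertex of $\partial D_j$ lies in the clique $K\setminus\alpha_iX$. Moreover, $D_j$ is connected and contains no neighbor of $\alpha_i$. So each $\alpha_j$ is joined to this clique by a path avoiding $\alpha_iX$. Hence the set is asteroidal and $k\le a$.
\end{proof}

The last estimate is needed only for Theorem~\ref{t:more}(2). Its proof adapts an argument from \cite[Section~3.2]{ANPZ}.

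\begin{lemma}\label{l:rank}
Suppose that $X$ is the intersection graph of subtrees $R(\alpha)$ of a tree, each with at most $r\ge2$ leaves. Let $\gamma\in K$. Then a family of pairwise incomparable traces containing $\gamma$ has at most $r$ members.
\end{lemma}

\begin{proof}
By the Helly property, the subtrees $R(\delta)$, $\delta\in K$, share a node $t$. For $\alpha\notin K$, let $t_\alpha$ be the node of $R(\alpha)$ nearest to $t$. Then $\tr_K(\alpha)=\{\delta\in K: t_\alpha\in R(\delta)\}$. Therefore, if $t_\alpha$ and $t_\beta$ lie on one path starting at $t$, the traces of $\alpha$ and $\beta$ are comparable. If $\gamma\in\tr_K(\alpha)$, then $t_\alpha\in R(\gamma)$, and $R(\gamma)$ is covered by at most $r$ paths starting at~$t$.
\end{proof}

\section{The object associated with a maximal clique}\label{s:local}

Fix a block $C$ and a clique $K\in\cK(C)$, and write $\tr=\tr_K$. Assume that a canonical labeling is given for the graphs $Y_D$ with $|D|<|C|$, and put $\Lambda_D=\CL(Y_D)$. The ground set of the local object is
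\[
F=\{\tr(\alpha):\alpha\in C\setminus K\}.
\]
We attach a \emph{record} to each vertex of $K$ and to each child of $(C,K)$.

The record of $\gamma\in K$ is $(c(\gamma),e_\gamma)$, where $c(\gamma)$ is the color of $\gamma$ in $Y_C$ and
\[
e_\gamma=\{A\in F:\gamma\in A\}.
\]

For a child $D$, put $F_D=\{\tr(\alpha):\alpha\in D\}\subseteq F$. Since $\tr(\alpha)=\alpha X\cap\partial D$ for $\alpha\in D$, the family $F_D$ is determined by $Y_D$. Every $\lambda\in\Lambda_D$ maps it onto the corresponding family of $Y_D^\circ$, which consists of sets of integers. List these sets in lexicographic order as $B_1,\dots,B_k$. Define a labeling $\ov\lambda$ of $F_D$ by
\[
A^{\ov\lambda}=j\quad\Longleftrightarrow\quad A^\lambda=B_j.
\]
If $g\in\aut(Y_D)$, then $\ov{g\lambda}=g^{F_D}\,\ov\lambda$. So $\ov\Lambda_D=\{\ov\lambda:\lambda\in\Lambda_D\}$ is a labeling coset of $F_D$ with group $\aut(Y_D)^{F_D}$. The record of $D$ is $(Y_D^\circ,\ov\Lambda_D)$.

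The \emph{local object} $\cO=\cO(C,K)$ is the pair of multisets formed by the records of the vertices of $K$ and by the records of the children. It is an object on $F$ and can be built in polynomial time from the cosets $\Lambda_D$. It determines the cardinality of each $A\in F$, which is the number of $\gamma$ with $A\in e_\gamma$. It also determines inclusion: $A\subseteq B$ if and only if every $e_\gamma$ containing $A$ contains $B$.

\begin{lemma}\label{l:inv}
If $g$ is an isomorphism from $(Y_C,K)$ to $(Y_{C'},K')$, then $A\mapsto A^g$ is an isomorphism from $\cO(C,K)$ to $\cO(C',K')$. It takes the record of each vertex or child to the record of its image under $g$.
\end{lemma}

\begin{proof}
We have $\tr(\alpha)^g=\tr_{K'}(\alpha^g)$, which gives the claim for the vertices of $K$. For a child $D$, the restriction of $g$ is an isomorphism from $Y_D$ to $Y_{D^g}$, and the claim follows from (C1).
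\end{proof}

The main result of this section is that the local object loses no information.

\begin{theorem}\label{t:lift}
Given $\CL(\cO)$ and the cosets $\Lambda_D$ for all children $D$, the pair $(Y_C,K)$ can be canonized in polynomial time.
\end{theorem}

\begin{proof}
Let $\mu\in\CL(\cO)$. We first extend $\mu$ to a labeling of the graph.

The \emph{key} of $\gamma\in K$ is $(c(\gamma),e_\gamma^\mu)$. For a child $D$ and $\lambda\in\Lambda_D$, let $A_j$ be the member of $F_D$ with $A_j^{\ov\lambda}=j$, and call the integer sequence $(A_1^\mu,\dots,A_k^\mu)$ the \emph{word} of $\lambda$. Choose $\lambda_D\in\Lambda_D$ whose word $u_D$ is lexicographically least. It can be found in polynomial time by minimizing one entry after another along a chain of point stabilizers. The \emph{key} of $D$ is $(Y_D^\circ,u_D)$.

The words are exactly the inverses of the maps in $\mu^{-1}\ov\Lambda_D$. So every key is a function of the $\mu$-image of the corresponding record. Hence the sorted lists of keys depend only on $\cO^\mu=\cO^\circ$.

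Define a labeling $\nu$ of $Y_C$ as follows. First list the vertices of $K$ in nondecreasing order of keys. Then list the children in nondecreasing order of keys, with the vertices of each child $D$ in the order given by $\lambda_D$. Ties are broken arbitrarily.

\medskip\noindent\textbf{Claim.} The sorted lists of keys determine $(Y_C,K)^\nu$. For $\alpha\in C\setminus K$, these lists and the label $\alpha^\nu$ determine the integer $\tr(\alpha)^\mu$.\medskip

Indeed, $K$ is a clique on the first $|K|$ labels, and its colors are part of the keys. The form $Y_D^\circ$ gives the size of a child $D$, and hence the keys give the interval of labels occupied by each child. Since $Y_D^{\lambda_D}=Y_D^\circ$, this form also gives the colors and the edges inside the interval. For $\alpha\in D$ it gives the index $j$ with $\tr(\alpha)^{\lambda_D}=B_j$, and then $\tr(\alpha)^\mu$ is the $j$th entry of $u_D$. Finally, $\alpha$ is adjacent to $\gamma\in K$ if and only if $\tr(\alpha)^\mu\in e_\gamma^\mu$, and there are no edges between distinct children. The claim is proved.

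By the claim and Lemma~\ref{l:inv}, the copy $(Y_C,K)^\nu$ depends only on the isomorphism type of $(Y_C,K)$. Thus $G\nu$ is a canonical labeling coset, where $G=\aut(Y_C,K)$. It remains to find generators of $G$. Lemma~\ref{l:inv} gives a homomorphism $\varphi:G\to\aut(\cO)$.

Let $\sigma$ be a generator of $\aut(\cO)$. Repeating the construction with $\sigma\mu\in\CL(\cO)$ in place of $\mu$ gives a labeling $\nu'$ with the same lists of keys. By the claim, $g=\nu'\nu^{-1}$ lies in $G$ and $\tr(\alpha)^{\sigma\mu}=\tr(\alpha^g)^\mu$ for all $\alpha\in C\setminus K$. This means that $\varphi(g)=\sigma$. So $\varphi$ is onto, and we can lift the generators of its image.

We show that $\ker\varphi$ is generated by the following permutations, each extended by the identity:
\begin{enumerate}
\item[(a)] the transpositions of two vertices of $K$ with equal keys,
\item[(b)] for two children $D,D'$ with equal keys, the involution that exchanges them and agrees with $\lambda_D\lambda_{D'}^{-1}$ on $D$,
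\item[(c)] for each child $D$, the restrictions to $D$ of generators of the kernel of the action of $\aut(Y_D)$ on $F_D$.
\end{enumerate}
Two vertices in (a) have the same color and lie in the same traces. The permutations in (b) and (c) fix $K$ pointwise. They preserve the colors, the edges outside $K$, and the trace of each vertex; for (b), the last property follows from $u_D=u_{D'}$. So all these permutations lie in $\ker\varphi$.

Conversely, let $g\in\ker\varphi$. By Lemma~\ref{l:inv}, it preserves the record, and hence the key, of every vertex of $K$ and of every child. After multiplying $g$ by permutations (a) and (b), we may assume that it fixes $K$ pointwise and each child setwise. Its restriction to each $Y_D$ is then an automorphism acting trivially on $F_D$. So $g$ is a product of permutations~(c). All the listed generators can be found in polynomial time.
\end{proof}

\section{Canonization of local objects}\label{s:canon}

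We keep the notation of Section~\ref{s:local} and put $F_t=\{A\in F:|A|=t\}$. By Lemmas~\ref{l:block} and~\ref{l:anti},
\begin{equation}\label{e:Ft}
|F_t|\le w(X)\le a\qquad\text{for all }t.
\end{equation}
If $F$ is empty, there is nothing to canonize, so we assume that it is not.

\subsection{Bounded color classes}

\begin{theorem}\label{t:loc1}
The object $\cO$ can be canonized in time $2^{O(w)}n^{O(1)}$, where $w=w(X)$.
\end{theorem}

\begin{proof}
We encode each record by a constant and a labeling coset of $F$. For $\gamma\in K$, take the constant $(0,c(\gamma),|e_\gamma|)$ and the coset of all labelings that map $e_\gamma$ onto $[|e_\gamma|]$. For a child $D$, take the constant $(1,Y_D^\circ)$ and the coset of all labelings whose restriction to $F_D$ lies in $\ov\Lambda_D$. The encoding is injective and commutes with bijections of the ground set.

For a constant $z$ and an integer $k\ge1$, let $J(z,k)$ be the set of cosets that occur with $z$ exactly $k$ times. Let $J_1,\dots,J_q$ be the nonempty sets among these, ordered by $(z,k)$. Then $q\le n$ and $\aut(\cO)=\bigcap_i\aut(J_i)$.

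Let $M_0$ be the coset of all labelings that list $F$ in nondecreasing order of cardinality. Its group is $\prod_t\sym(F_t)$, which contains $\aut(\cO)$. Use Theorem~\ref{t:SW} to compute $M_i=\CL(J_i,M_{i-1})$ for $i=1,\dots,q$. The group of $M_i$ is the intersection of $\aut(J_i)$ with the group of $M_{i-1}$. So all orbits have size at most $w$ by~\eqref{e:Ft}, and the group of $M_q$ is $\aut(\cO)$. Every step commutes with bijections, so $M_q$ also satisfies (C1).
\end{proof}

\subsection{Reduction to small hypergraphs}
The next lemma imposes a constraint on a small invariant subset, at a cost that is superpolynomial only in the size of the subset. It is a canonical form of the familiar orbit-by-orbit technique; cf.~\cite{SW}.

\begin{lemma}\label{l:window}
Let $\Lambda$ be a labeling coset of $U$ with group $G$. Let $W\subseteq U$ be $G$-invariant, and let $M$ be a labeling coset of $W$ with group $H$. In time $2^{\polylog|W|}|U|^{O(1)}$ one can find a labeling coset $\Lambda\wedge M\subseteq\Lambda$ with group $\{g\in G:g^W\in H\}$. The operation $\wedge$ commutes with bijections of the ground set.
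\end{lemma}

\begin{proof}
For $\lambda\in\Lambda$, let $\lambda_W$ be the labeling of $W$ that orders it as $\lambda$ does. Since $(g\lambda)_W=g^W\lambda_W$ for $g\in G$, these labelings form a coset $L$ with group $G^W$. Compute $Q=\CL(L,M)$ by Theorem~\ref{t:W}(1). Its group is $G^W\cap H$. The coset $\rho^{-1}L$ of permutations of $[|W|]$ is therefore the same for all $\rho\in Q$. Let $\tau$ be its lexicographically least element. Then $Q\tau\subseteq L$, and we set
\[
\Lambda\wedge M=\{\lambda\in\Lambda:\lambda_W\in Q\tau\}.
\]
This coset has the required group and is found by computing a preimage. A bijection $f$ replaces $L$ and $Q$ by $f^{-1}L$ and $f^{-1}Q$, and leaves $\tau$ unchanged. This proves the last statement.
\end{proof}

\begin{theorem}\label{t:loc2}
The object $\cO$ can be canonized in time $2^{\polylog a}n^{O(1)}$ with at most $n$ calls to an oracle that canonizes hypergraphs. Each query is a uniform hypergraph with at most $a^2$ vertices and at most $n$ hyperedges. Under the hypothesis of Lemma~\ref{l:rank}, the hyperedges have size at most $r$.
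\end{theorem}

\begin{proof}
We give each non-plain child its own copy of its traces, start from a coset that is easy to write down, and then impose the remaining structure by Lemma~\ref{l:window}. Put
\[
P=\{(D,A): D\text{ is a non-plain child},\ A\in F_D\},\qquad U=F\sqcup P.
\]
Then $|U|\le2n$. The \emph{weight} of $A\in F$ is the pair consisting of $|A|$ and the multiset of the forms $Y_D^\circ$ over all plain children $D$ with $\partial D=A$.

\smallskip\noindent\emph{The initial coset.} Let $\Lambda_0$ consist of all labelings of $U$ of the following kind. First comes $F$, in nondecreasing order of weights. Then come the sets $\{D\}\times F_D$, one after another in nondecreasing order of $Y_D^\circ$, each ordered by some member of $\ov\Lambda_D$.

This is a labeling coset. Its group $G_0$ consists of the permutations $g$ of $U$ with two properties:
\begin{itemize}
\item $g$ preserves $F$ and the weights,
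\item $g$ maps each $\{D\}\times F_D$ onto some $\{D'\}\times F_{D'}$ with $Y_D^\circ=Y_{D'}^\circ$, by a bijection from $\ov\Lambda_D\ov\Lambda_{D'}^{\,-1}$.
\end{itemize}
Thus $G_0$ is a direct product of symmetric groups and wreath products, and its generators are found in polynomial time. The bijections in $\ov\Lambda_D\ov\Lambda_{D'}^{\,-1}$ are induced by isomorphisms $Y_D\to Y_{D'}$. Hence $G_0$ preserves each $F_t$ and each of the sets
\[
P_{s,t}=\{(D,A)\in P:|\partial D|=s,\ |A|=t\}.
\]
By Lemma~\ref{l:plain} and~\eqref{e:Ft}, we have $|P_{s,t}|\le a^2$.

\smallskip\noindent\emph{The constraints.} For $\gamma\in K$, let $m_\gamma$ be the set of inclusion-minimal members of $e_\gamma$. By Lemma~\ref{l:anti}, $|m_\gamma|\le a$. Under the hypothesis of Lemma~\ref{l:rank}, also $|m_\gamma|\le r$. The \emph{signature} of a nonempty set $m$ occurring among the $m_\gamma$ is the pair of multisets
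\[
\bigl(\{\!\{|A|:A\in m\}\!\},\ \{\!\{c(\gamma):\gamma\in K,\ m_\gamma=m\}\!\}\bigr).
\]
Consider the following structures, where $0\le s,t\le|K|$.
\begin{enumerate}
\item[(I)] For $s<t$, the relation $\{(A,B)\in F_s\times F_t:A\subset B\}$ on $F_s\cup F_t$.
\item[(II)] For all $s,t$, the relation $\{((D,A),A):(D,A)\in P_{s,t}\}$ on $P_{s,t}\cup F_t$.
\item[(III)] For each signature that occurs, the hypergraph whose hyperedges are the sets $m$ with this signature. Its vertex set is the union of the $F_t$ over all $t$ in the first component of the signature.
\end{enumerate}
Each ground set here is $G_0$-invariant and has at most $a^2+a$ points. There are at most $n$ hypergraphs in (III), and they have the properties stated in the theorem.

Canonize the relations by Theorem~\ref{t:W}(2) and the hypergraphs by the oracle, omitting empty ground sets. Let $M_1,\dots,M_q$ be the resulting cosets, ordered by the kind of the structure and then by $(s,t)$ or by the signature. Put $\Lambda_i=\Lambda_{i-1}\wedge M_i$. As $q=O(n^2)$, the total time is $2^{\polylog a}n^{O(1)}$. The group $G$ of $\Lambda_q$ consists of the elements of $G_0$ that preserve all the structures (I)--(III). We output the set of restrictions to $F$ of the members of $\Lambda_q$. It is a labeling coset of $F$ with group $G^F$.

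\smallskip\noindent\emph{Correctness.} Let $\sigma$ be an isomorphism from $\cO$ to a local object $\cO'$. Choose a bijection $D\mapsto D'$ between the children such that $\sigma$ takes the record of $D$ to the record of $D'$. A child is plain exactly when $|F_D|=1$, so this bijection respects plainness. Extend $\sigma$ to $U$ by $(D,A)\mapsto(D',A^\sigma)$. The map $\sigma$ preserves cardinalities, inclusion, weights and signatures. Hence its extension takes $\Lambda_0$ and each of the structures (I)--(III) to their counterparts for $\cO'$. Now (C1) follows from Lemma~\ref{l:window}. Taking $\cO'=\cO$ shows that $\aut(\cO)\le G^F$.

Conversely, let $g\in G$ and $\sigma=g^F$. By (III), $\sigma$ preserves the multiset of pairs $(c(\gamma),m_\gamma)$. By (I), it preserves inclusion. Since $e_\gamma$ consists of the members of $F$ that contain a member of $m_\gamma$, it follows that $\sigma$ preserves the multiset of records of the vertices of $K$.

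The record of a plain child $D$ is determined by $Y_D^\circ$ and the single point $\partial D$ of $F_D$. As $\sigma$ preserves weights, it preserves the multiset of these records.

Finally, $g$ induces a permutation $D\mapsto D'$ of the non-plain children with $Y_D^\circ=Y_{D'}^\circ$. By (II), $(D,A)^g=(D',A^\sigma)$ for all $A\in F_D$. So the restriction of $\sigma$ to $F_D$ lies in $\ov\Lambda_D\ov\Lambda_{D'}^{\,-1}$, which means that $\sigma$ takes the record of $D$ to that of $D'$. Thus $\sigma\in\aut(\cO)$, and (C2) holds.
\end{proof}

\section{Main algorithm and the proofs of Theorems \ref{t:main}--\ref{t:more}}\label{s:main}

In the algorithm below, one fixed canonization procedure for local objects is used throughout.

\medskip\centerline{\textbf{Main Algorithm}}\medskip

\noindent\textbf{Input:} a colored chordal graph $X$.

\noindent\textbf{Output:} a canonical labeling coset of $X$.\smallskip

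\noindent\textbf{Step 1.} List the blocks of $X$. For each block $C$, in nondecreasing order of size, perform Steps 2 and 3.\smallskip

\noindent\textbf{Step 2.} For each $K\in\cK(C)$, construct $\cO(C,K)$ from the stored cosets $\Lambda_D$ and canonize it. Then find $\Lambda_{C,K}=\CL(Y_C,K)$ by Theorem~\ref{t:lift}.\smallskip

\noindent\textbf{Step 3.} Store as $\Lambda_C$ the union of the cosets $\Lambda_{C,K}$ over those $K\in\cK(C)$ for which the form $(Y_C,K)^\circ$ is least.\smallskip

\noindent\textbf{Step 4.} Output $\Lambda_\Omega$.

\begin{theorem}\label{t:alg}
The Main Algorithm canonizes $X$. It canonizes $O(n^3)$ local objects, and the rest of its work takes polynomial time.
\end{theorem}

\begin{proof}
We show by induction on $|C|$, for all chordal graphs simultaneously, that $Y_C\mapsto\Lambda_C$ satisfies (C1) and (C2). By Lemma~\ref{l:block}, all children are smaller blocks. So the assumption of Section~\ref{s:local} holds, and Step~2 is correct.

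An isomorphism $f:Y_C\to Y_{C'}$ maps $\cK(C)$ onto $\cK(C')$. It satisfies $(Y_C,K)^\circ=(Y_{C'},K^f)^\circ$ and $\Lambda_{C',K^f}=f^{-1}\Lambda_{C,K}$. Hence $\Lambda_{C'}=f^{-1}\Lambda_C$, which is (C1). In particular, $\Lambda_C$ is closed under left multiplication by $\aut(Y_C)$. All members of $\Lambda_C$ give the same copy of $Y_C$, so $\Lambda_C$ is a single coset of $\aut(Y_C)$. This is (C2). Since $\partial\Omega=\varnothing$, the output is a canonical labeling coset of $X$.

To represent $\Lambda_C$, pick $\nu_K\in\Lambda_{C,K}$ for each clique selected at Step~3, and let $K_0$ be one of these cliques. Then $\aut(Y_C)$ is generated by $\aut(Y_C,K_0)$ and the elements $\nu_K\nu_{K_0}^{-1}$. Finally, there are at most $n^2+1$ blocks, and $|\cK(C)|\le n$ by Lemma~\ref{l:block}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main}, \ref{t:red} and \ref{t:more}]
Theorems~\ref{t:alg} and~\ref{t:loc1} give Theorem~\ref{t:more}(1). Since $w(X)\le a$, they also give Theorem~\ref{t:main}(1).

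Theorems~\ref{t:alg} and~\ref{t:loc2} give Theorem~\ref{t:red}. By Theorem~\ref{t:W}(3), each query can be answered in time $(a^2+n)^{\polylog a}$. As $a\le n$, this proves Theorem~\ref{t:main}(2).

Under the hypothesis of Theorem~\ref{t:more}(2), each query is a $k$-uniform hypergraph with $k\le r$. Replace it by the $k$-ary relation formed by all orderings of its hyperedges. This does not change the isomorphisms, and the relation has at most $r!\,n$ tuples. It remains to apply Theorem~\ref{t:W}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eq}]
Statement (2) implies (3) because $a(X)\le\ell(X)$.

Let $H=(V,E)$ be a hypergraph with $v\ge2$ vertices and $m$ hyperedges. Define a graph $X(H)$ on $V\sqcup E\sqcup\{z_1,z_2\}$ as follows. The set $K=E\cup\{z_1,z_2\}$ is a clique, each $x\in V$ is adjacent to the hyperedges containing it, and there are no other edges. Then $K$ is the only largest clique. The neighborhoods in $V$ of its vertices are the hyperedges of $H$ and two more empty sets. Hence $H\cong H'$ if and only if $X(H)\cong X(H')$.

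Take a star with leaf set $V$. Represent $x\in V$ by the leaf $x$, each $e\in E$ by the center together with the leaves in $e$, and $z_1,z_2$ by the center. This shows that $X(H)$ is chordal and has leafage at most $v$. It has $v+m+2$ vertices. So (3) implies (1), and the last statement of the theorem follows too.

Now assume (1). We first note that the whole coset of isomorphisms between two hypergraphs can be found within a bound of the same form. To individualize a sequence of distinct vertices $x_1,\dots,x_j$, add a set $Z$ of $v+1$ new vertices and the hyperedges $Z\cup\{x_1,\dots,x_i\}$ for $0\le i\le j$. These are the only hyperedges of size greater than $v$, and they form a chain. So isomorphisms of the enlarged hypergraphs restrict to exactly those isomorphisms that match the sequences. By the usual stabilizer chain argument~\cite{Mat}, polynomially many such tests yield an isomorphism and generators of the automorphism group.

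Given chordal graphs $X$ and $X'$, run the algorithm of Theorem~\ref{t:red} on both. To answer the queries, keep one list, shared by the two runs, of pairwise nonisomorphic hypergraphs with vertex sets of the form $[v]$. On a query $H$, look for a member $H^*\cong H$ of the list. If there is none, append an arbitrary labeled copy $H^*$ of $H$. Return $\iso(H,H^*)$.

The final list extends to a system of representatives for the isomorphism classes of all hypergraphs. So all the answers agree with one canonical labeling of hypergraphs. Therefore the two runs give equal forms if and only if $X\cong X'$. There are $2^{\polylog a}n^{O(1)}$ steps and $n^{O(1)}$ queries, each with at most $a^2$ vertices and $n$ hyperedges. This proves~(2).
\end{proof}

\section{Concluding Remarks}

We have shown that chordal graphs can be canonized in time $2^{O(a)}n^{O(1)}$ and in time $n^{\polylog a}$, where $a\le\ell$. This answers the question in~\cite{ANPZ} about the dependence on the leafage. We have not obtained the bound $2^{\polylog\ell}n^{O(1)}$ for all chordal graphs. By Theorem~\ref{t:eq}, it is equivalent to a positive answer to Babai's question on hypergraphs.

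It would be interesting to know whether the queries in Theorem~\ref{t:red} can be restricted to $O(a)$ vertices. In that case, a $2^{o(\ell)}n^{O(1)}$-time test for chordal graphs would exist if and only if a $2^{o(v)}(v+m)^{O(1)}$-time test exists for hypergraphs.

\end{document}
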